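# Periodically driven two-level systems at strong coupling: convergence radii and the full hierarchy of degenerate fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barata, and later Barata and Cortez, proved that the strong-coupling Floquet expansion of a periodically driven two-level system converges for three classes of driving fields. We treat the whole hierarchy of classes. In each class we give an explicit radius of convergence, whose constant is optimal in the first class and within a factor two of optimal in the others. Every class occurs, and each is a submanifold of explicit codimension. We identify the field energy needed to reach class $k$ with the value of a Chebyshev extremal problem and show that it is $k^2+O(k)$. For monochromatic fields we find the cubic coefficient of the secular frequency in closed form at every zero of $J_0$, and show that it never vanishes.

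## 1. Introduction

Let $T=2\pi/\omega$, and let $\langle\cdot\rangle$ denote the mean over a period. Let $\mathcal H$ be the Hilbert space of real, $T$-periodic, locally square integrable functions of mean zero. For $f\in\mathcal H$ consider
$$i\partial_tU=(\epsilon\sigma_1+f(t)\sigma_3)U,\qquad U(0,\epsilon)=I,$$
with monodromy $M_f(\epsilon)=U(T,\epsilon)$.

A *convergent Floquet expansion* in the complex disc $|\epsilon|<K$ is a representation
$$U(t,\epsilon)=e^{-i\Omega(\epsilon)t}u^-(t,\epsilon)+e^{i\Omega(\epsilon)t}u^+(t,\epsilon),\qquad u^\pm=\sum_{j\ge0}\sum_{n\in\mathbb Z}u^\pm_{j,n}\,\epsilon^je^{in\omega t}.\tag{1}$$
We require the double series to converge absolutely. We also require the secular frequency $\Omega$ to be holomorphic, real for real $\epsilon$, and zero at $\epsilon=0$. Let $K(f)$ be the supremum of the radii $K$ for which (1) exists.

Put $q(t)=\exp(i\int_0^tf)$ and
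$$I_j(f)=\int_{0<t_j<\dots<t_1<T}q(t_1)^2q(t_2)^{-2}q(t_3)^2\cdots\,dt_1\cdots dt_j .$$
The **class** $\kappa(f)$ is the least $k$ with $I_k(f)\ne0$. For this $k$ we set $a(f)=|I_k(f)|/T$. By the Dyson series, $\kappa(f)$ is the order of the zero of $M_f-I$ at $\epsilon=0$.

### Previous results

Barata [B] proved that $K(f)>0$ for trigonometric polynomials satisfying one of two conditions, called I and II. These are classes 1 and 2. Barata and Cortez [BC] added a condition III, which is class 3. (When $I_1=I_2=0$, expanding the product $I_1I_2$ gives $I_3=-2T\langle\mathcal Q_3\rangle$ in their notation.) Section 6 of [B] asks whether further conditions exhaust all fields, and whether the elimination of secular terms works and converges under them.

The qualitative statement $K(f)>0$ also follows from Rellich's theorem [K, Ch. II], and I do not claim it as new. The convergence criterion for the Magnus series [Ma, MN, C] makes $\log M_f$ holomorphic for $|\epsilon|<\omega/2$; see [WG] for a recent application to this model. That criterion does not control the eigenvalues and eigenprojections of $\log M_f$, which (1) requires. Indeed, Section 6 below shows that $K(f)$ can be arbitrarily small.

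The conditions $I_j=0$ also arise in quantum control. The first two say that the plane curve of curvature $2f$ is closed and encloses zero area [Z]. Minimizing $\langle f^2\rangle$ under the first condition is the classical problem solved by the figure-eight elastica [LS]. Energy-optimal pulses for a related inversion problem were computed up to order three in [VD].

For monochromatic fields at zeros of $J_0$, the cubic coefficient of $\Omega$ is known as a multiple series of Bessel functions [BW, BC, F]. Its non-vanishing is stated in [BW], but I know of no earlier proof covering all the zeros.

### New results

**Theorem 1 (radius of convergence).** Every $f\in\mathcal H$ has finite class $k=\kappa(f)$, and
$$K(f)\ \ge\ \min\Big\{\frac\omega2,\ b_k\Big(\frac\omega\pi\Big)^ka(f)\Big\},\qquad b_1=\pi,\quad b_k=(2k+1)!!\ \ (k\ge2).\tag{2}$$
Moreover $\Omega=\pm a(f)\epsilon^k+O(\epsilon^{k+2})$. If $f(t+T/2)=-f(t)$, then $K(f)\ge\omega/2$ whatever the class.

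The following sharpness statements hold already for trigonometric polynomials.

* Under Barata's condition I, (2) reads $K(f)\ge\omega\min\{\frac12,|\langle q^2\rangle|\}$. Neither entry of this minimum can be multiplied by a constant larger than one.
* For each $k\ge2$, (2) becomes false if $b_k$ is replaced by $2b_k$.

**Theorem 2 (the hierarchy).** For each $k\ge1$, the set $\mathcal H_{\ge k}=\{f\in\mathcal H:\kappa(f)\ge k\}$ is a non-empty real-analytic submanifold of $\mathcal H$ of codimension
$$d_k=k-1+\lfloor k/2\rfloor .$$
Trigonometric polynomials of class exactly $k$ are dense in it.

For every $f\in\mathcal H$, Barata's Riccati equation $g'-ig^2-2ifg+i\epsilon^2=0$ has a formal solution $g=\sum_{j\ge1}g_j(t)\epsilon^j$ with periodic coefficients. There are exactly two such solutions if $\kappa(f)$ is odd, and exactly one if it is even. They converge uniformly on $\mathbb R$ for small $|\epsilon|$.

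Thus both of Barata's questions have positive answers, and no finite number of classes covers all trigonometric polynomials.

Define the scale-invariant energy and its thresholds by
$$\mathcal E(f)=(\pi/\omega)^2\langle f^2\rangle,\qquad\Lambda_k=\inf_{\mathcal H_{\ge k}}\mathcal E .$$
By Theorem 2, $\Lambda_k$ is also the infimum over trigonometric polynomials of class exactly $k$. Let $\tau_{n,k}$ be the least supremum norm on $[-1,1]$ of a real monic polynomial of degree $n$ divisible by $x^k$.

**Theorem 3 (sharp energy thresholds).** For every odd $k\ge3$,
$$\Lambda_{k-1}=\Lambda_k=\lim_{n\to\infty,\ n\text{ odd}}2n\log\big(2^{n-1}\tau_{n,k}\big),\qquad k(k-1)\le\Lambda_k\le k(k+1).$$
The infimum is attained by a field with $f(t+T/2)=-f(t)$. Consequently, every $f\in\mathcal H$ satisfies
$$\kappa(f)\le1+\frac\pi\omega\,\langle f^2\rangle^{1/2},$$
and the constant $\pi$ is optimal.

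**Theorem 4 (monochromatic fields).** Let $f(t)=\frac12\omega x_0\cos(\omega t+\varphi)$ with $x_0>0$. For real $\epsilon$, the solution of
$$(xv')'+x\sinh v\cosh v=0,\qquad v(x_0)=0,\quad x_0v'(x_0)=2\epsilon/\omega\tag{3}$$
exists on $(0,x_0]$. The limit $\Omega_*=\frac\omega2\lim_{x\to0}xv'(x)$ exists, and $M_f(\epsilon)$ has eigenvalues $e^{\pm i\Omega_*T}$.

If $J_0(x_0)\ne0$, the class is 1. At every zero $x_0$ of $J_0$ the class is exactly 3, and
$$a(f)=\frac{8}{3\omega^2\,|x_0J_1(x_0)|^3}\int_0^{x_0}xJ_0(x)^4\,dx .$$
For every amplitude $K(f)\ge\omega/2$, and $K(f)\to\omega/2$ as $x_0\to0$.

In Sections 2–6 we rescale time so that $T=2$ and $\omega=\pi$. Then $\mathcal E(f)=\langle f^2\rangle$, and the bound in (2) is $\min\{\pi/2,b_ka(f)\}$.

## 2. Preliminaries

A *phase* is any real function $\theta\in L^1(0,2)$. Define
$$B=\begin{pmatrix}0&e^{2i\theta}\\e^{-2i\theta}&0\end{pmatrix},\qquad i\partial_tV=\epsilon BV,\quad V(0,\epsilon)=I,\qquad M_\theta(\epsilon)=V(2,\epsilon).$$
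Write $\mathcal If(t)=\int_0^tf$. If $\theta=\mathcal If$ with $f\in\mathcal H$, then $U=e^{-i\theta\sigma_3}V$ and $M_\theta=M_f$.

The function $M_\theta$ is entire, lies in $SU(2)$ for real $\epsilon$, and satisfies $\|M_\theta\|\le e^{2|\operatorname{Im}\epsilon|}$. By Duhamel's formula it is Lipschitz in $\theta\in L^1$, locally uniformly in $\epsilon$. Also $\sigma_3V(t,\epsilon)\sigma_3=V(t,-\epsilon)$. Hence
$$M_\theta=D\,I-i\,m\cdot\sigma,\qquad D^2+m\cdot m=1,$$
where $D,m_1,m_2,m_3$ are real entire functions, $D$ and $m_3$ are even, and $m_1$ and $m_2$ are odd.

Define $\kappa(\theta)$ and $a(\theta)$ as before, using $q=e^{i\theta}$. If $k=\kappa(\theta)$ is finite, then $m=m^{(k)}\epsilon^k+\cdots$ with $m^{(k)}\in\mathbb R^3$ and $|m^{(k)}|=2a(\theta)$. So the even function $G=(1-D)/2$ satisfies
$$G=a^2\epsilon^{2k}+O(\epsilon^{2k+2}),\qquad0\le G\le1\ \text{ on }\mathbb R,\qquad|G|\le e^{2|\operatorname{Im}\epsilon|}.\tag{4}$$

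**Every $f\in\mathcal H$ has finite class.** The function $\tilde U=e^{i\epsilon t\sigma_1}U$ solves
$$i\partial_t\tilde U=f(t)e^{2i\epsilon t\sigma_1}\sigma_3\,\tilde U .\tag{5}$$
As $\epsilon\to+\infty$, the primitive of the coefficient tends to zero uniformly on $[0,2]$, by the Riemann–Lebesgue lemma. An integration by parts gives $M_f(\epsilon)-e^{-2i\epsilon\sigma_1}\to0$. Thus $M_f\not\equiv I$.

**An obstruction.** If (1) holds, then $M^n=e^{-2in\Omega}u^-(0)+e^{2in\Omega}u^+(0)$ for all $n\in\mathbb Z$. Taking $n=0,\pm1$ gives $D=\cos2\Omega$. Together with (4), this gives the expansion of $\Omega$ in Theorem 1. It also shows that
$$1-D^2\ \text{ has no simple zero in }|\epsilon|<K(f).\tag{6}$$

We use two classical arguments. The first underlies the Magnus criterion [MN]. The second is Sonin's [S, §7.31].

**Lemma 5.** For $v\ne0$, the Euclidean angle in $\mathbb C^2=\mathbb R^4$ between $v$ and $V(t,\epsilon)v$ is at most $|\epsilon|t$.

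*Proof.* The function $y=Vv$ satisfies $|y'|=|\epsilon||y|$. So $y/|y|$ moves on the unit sphere with speed at most $|\epsilon|$. ∎

**Lemma 6.** Let $w\not\equiv0$ be real and $C^1$ on $[0,b]$, with $w(0)=0$. Suppose $w''+Qw=0$ on $(0,b]$, where $Q$ is $C^1$ and strictly increasing. Then:

1. $Q>0$ at every critical point of $w$ in $(0,b]$;
2. $w^2+w'^2/Q$ is non-increasing where $Q>0$;
3. $w'^2+\max(Q,0)w^2$ is non-decreasing.

*Proof.* On the initial interval where $Q<0$ we have $(ww')'=w'^2-Qw^2>0$. Hence $ww'>0$ and $(w'^2)'=-2Qww'\ge0$ wherever $Q\le0$. Where $Q>0$, use $(w^2+w'^2/Q)'=-Q'w'^2/Q^2$ and $(w'^2+Qw^2)'=Q'w^2$. ∎

## 3. Convergence

Fix $f\in\mathcal H$ of class $k$, and put $a=a(f)$. By Lemma 5, $-1$ is not an eigenvalue of $M$ when $|\epsilon|<\pi/2$. So $D\ne-1$ there. It remains to locate the solutions of $D=1$.

**Proposition 7.** If $G(z_0)=0$ and $0<|z_0|<\pi/2$, then $|z_0|\ge b_ka$.

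*Proof for $k=1$.* The equation $i\psi'=z_0B\psi$ has a non-zero periodic solution. Write $\psi=\psi_0+\psi_1$ with $\psi_0=\langle\psi\rangle$, and use the norm $\|\psi\|^2=\langle|\psi|^2\rangle$.

Averaging the equation gives $\langle B\psi\rangle=0$. The matrix $\langle B\rangle$ is $a$ times a unitary matrix, and the operator norm of $B-\langle B\rangle$ has mean square $1-a^2$. Hence
$$a|\psi_0|=\big|\langle(B-\langle B\rangle)\psi_1\rangle\big|\le\sqrt{1-a^2}\,\|\psi_1\|.$$
Since $\|\psi\|^2=|\psi_0|^2+\|\psi_1\|^2$, this says $a\|\psi\|\le\|\psi_1\|$. Wirtinger's inequality gives $\pi\|\psi_1\|\le\|\psi'\|=|z_0|\,\|\psi\|$. So $|z_0|\ge\pi a$.

*Proof for $k\ge2$.* Let $\rho=|z_0|$. Set
$$\tilde G(z)=\frac{z^2G(z)}{z^2+\rho^2}\ \text{ if }z_0\in i\mathbb R,\qquad\tilde G(z)=\frac{\rho^2z^2G(z)}{(z^2-z_0^2)(z^2-\bar z_0^2)}\ \text{ otherwise}.$$
This function is entire, because $G$ is real and even and its real zeros have even order. It is non-negative on $\mathbb R$, is $O(e^{2|\operatorname{Im}z|})$, and equals $(a/\rho)^2z^{2k+2}+\cdots$ near zero. For real $|x|\ge2.8$ we have $x^2-\rho^2\ge\rho|x|$, and so $\tilde G(x)\le1$.

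We compare $\tilde G$ with the square of
$$A(z)=\sqrt{\pi z/2}\,J_{k+1/2}(z)=\frac{z^{k+1}}{b_k}\Big(1-\frac{z^2}{2(2k+3)}+\cdots\Big).$$
This entire function solves $A''+QA=0$ with $Q=1-k(k+1)/z^2$. Up to errors $O(e^{|\operatorname{Im}z|}/|z|)$, we have $A=\sin(z-k\pi/2)$ and $A'=\cos(z-k\pi/2)$.

The zeros of $A$ are real. By Laguerre's theorem, so are those of $A'$. Let $x_i$ be the positive zeros of $A'$. Hadamard's factorization gives
$$\sum_ix_i^{-2}=\frac{k+3}{2(k+1)(2k+3)}\le\frac5{42},$$
so $x_i>2.8$. Since $A^2+A'^2/Q\to1$ at $+\infty$, Lemma 6 gives $Q(x_i)>0$ and $A(x_i)^2\ge1\ge\tilde G(x_i)$.

Consider the odd meromorphic function
$$F=\frac{A^2-\tilde G}{z^2AA'} .$$
Its poles are real and simple. The residues are as follows.

* At a zero $x\neq0$ of $A$, the residue is $-\tilde G/(x^2A'^2)\le0$.
* At a zero $x\neq0$ of $A'$, it is $-(A^2-\tilde G)/(x^2QA^2)\le0$.
* At the origin, it is $(1-b_k^2a^2/\rho^2)/(k+1)$.

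On the circles $|z|=\pi(N+\frac14)$ with $N$ a large integer, $|AA'|\ge c\,e^{2|\operatorname{Im}z|}$ for some $c>0$. Hence $F=O(N^{-2})$ on these circles, and the residues sum to zero. The residue at the origin is therefore non-negative, which means $\rho\ge b_ka$. ∎

**Proof of (2).** In the disc $|\epsilon|<\min\{\pi/2,b_ka\}$, the function $1-D^2=m\cdot m$ vanishes only at zero, where it has order $2k$. It therefore has a holomorphic square root $s=2a\epsilon^k+\cdots$, real on the real axis. Since $(D+is)(D-is)=1$, we can define holomorphic functions by
$$e^{2i\Omega}=D+is,\quad\Omega(0)=0,\qquad\Pi_\mp=\tfrac12\big(I\pm s^{-1}m\cdot\sigma\big).$$
The $\Pi_\pm$ are complementary projections, and
$$M=e^{-2i\Omega}\Pi_-+e^{2i\Omega}\Pi_+ .\tag{7}$$

As $U(t+2)=U(t)M$, the functions $u^\pm=e^{\mp i\Omega t}U\Pi_\pm$ are periodic. They are holomorphic in $\epsilon$ with values in the periodic Sobolev space $H^1$. The $H^1$ norm controls the $\ell^1$ norm of the Fourier coefficients, so Cauchy's estimates give absolute convergence in (1). ∎

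**Fields with $f(t+1)=-f(t)$.** We use the familiar generalized parity symmetry (see [WG]). Put $Y(\epsilon)=\sigma_1U(1,\epsilon)$. Then
$$M=Y^2,\qquad\det Y=-1,\qquad Y(\epsilon)=Y(0)V(1,\epsilon),$$
and $Y(0)$ is Hermitian and unitary.

A double eigenvalue of $Y$ must be $\pm i$. Its eigenvector would satisfy $V(1,\epsilon)v=\pm iY(0)v$, and this vector is orthogonal to $v$ in $\mathbb R^4$. Lemma 5 excludes this for $|\epsilon|<\pi/2$. In that disc $Y$ therefore has holomorphic eigenprojections and holomorphic eigenvalues $e^{-i\Omega}$, $-e^{i\Omega}$, with $\Omega(0)=0$. This gives (7), and hence $K(f)\ge\pi/2$. ∎

**The Riccati series in Theorem 2.** A formal solution is determined by its initial value $g(0)=\epsilon\zeta$, where $\zeta\in\mathbb C[[\epsilon]]$. It equals $\epsilon y_2/y_1$ with $y=U(t,\epsilon)(1,\zeta)^{\mathsf T}$. Here $y_1=q^{-1}+O(\epsilon)$ is invertible.

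The solution is periodic exactly when $(1,\zeta)^{\mathsf T}$ is an eigenvector of $M$ over $\mathbb C((\epsilon))$. Since $\Omega\not\equiv0$, this means that it lies in the range of $\Pi_+$ or of $\Pi_-$. Near zero each range is spanned by a holomorphic vector whose value at zero is an eigenvector of $m^{(k)}\cdot\sigma$. That range contains a vector $(1,\zeta)^{\mathsf T}$ exactly when this eigenvector has non-zero first component. In that case $\zeta$ is unique and convergent, and $g$ converges uniformly in $t$ for small $|\epsilon|$.

For odd $k$, the matrix $m^{(k)}\cdot\sigma$ is off-diagonal, and both eigenvectors qualify. For even $k$, it is diagonal, and exactly one does. ∎

## 4. The hierarchy of classes

Let $\Phi_k(\theta)\in\mathbb R^{d_k}$ list the coefficients of $\epsilon^j$, $1\le j<k$, in $m_1$ and $m_2$ for odd $j$ and in $m_3$ for even $j$. Then $\kappa(\theta)\ge k$ if and only if $\Phi_k(\theta)=0$. The key fact is that these equations are independent at every solution of finite class.

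**Lemma 8.** Let $2\le k\le\kappa(\theta)<\infty$. There are trigonometric polynomials $h_1,\dots,h_{d_k}\in\mathcal H$ such that $c\mapsto\Phi_k(\theta+\sum c_i\mathcal Ih_i)$ has invertible derivative at $c=0$.

*Proof.* For $h\in\mathcal H$, a gauge transformation shows that $M_{\theta+\mathcal Ih}$ is the monodromy of the Hamiltonian $\epsilon B+h\sigma_3$. Its first variation is $-iM\int_0^2hV^{-1}\sigma_3V\,dt$. Since $M=I+O(\epsilon^k)$,
$$\delta m\cdot\sigma=\int_0^2h\,V^{-1}\sigma_3V\,dt+O(\epsilon^k).$$

Suppose the lemma fails. Then a non-zero linear functional annihilates $\delta\Phi_k$ for all trigonometric polynomials $h\in\mathcal H$. Write this functional as the $\epsilon^0$ coefficient of $\operatorname{tr}(C\,\delta m\cdot\sigma)$, where
$$C(\epsilon)=\sum_{j=1}^{k-1}C_j\epsilon^{-j}\ne0,\qquad\sigma_3C(\epsilon)\sigma_3=C(-\epsilon),$$
and the $C_j$ are traceless and Hermitian.

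Expand $X=VCV^{-1}=\sum_{j\le k-1}X_j(t)\epsilon^{-j}$. Our assumption says that $\operatorname{tr}(\sigma_3X_0)$ is orthogonal to all such $h$, so it is constant. It vanishes at $t=0$. By the symmetry, $X_0$ is a multiple of $\sigma_3$. Hence $X_0\equiv0$.

We have $iX_j'=[B,X_{j+1}]$, and $X_j(0)=0$ for $j<0$. By downward induction, $X_j\equiv0$ for all $j\le0$. So $X$ contains only negative powers of $\epsilon$. But $X(2)=MCM^{-1}=C+O(\epsilon)$, and therefore $X(2)=C$.

Thus $M$ commutes with $C$, so $m\cdot\sigma=S(\epsilon)C$ for a scalar meromorphic function $S$. Write $\kappa=\kappa(\theta)$. Since $C$ has a pole of order at most $k-1$, the order of $S$ at zero is at most $\kappa+k-1\le2\kappa-1$. Taking the trace of $\partial_\epsilon M=-iM\int_0^2V^{-1}BV\,dt$ gives
$$2\,\partial_\epsilon D=-S(\epsilon)\int_0^2\operatorname{tr}(BX)\,dt .$$
The integral contains only negative powers of $\epsilon$. So the right side either vanishes identically or has order at most $2\kappa-2$. By (4), the left side has order exactly $2\kappa-1$. This is a contradiction. ∎

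**Lemma 9.** Let $\theta,k,h_i$ be as in Lemma 8. Let $\theta_{n,c}$, for $|c|\le1$, be phases depending continuously on $c$. Suppose $\theta_{n,c}\to\theta+\sum c_i\mathcal Ih_i$ in $L^1$, uniformly in $c$. Then there are $c_n\to0$ with $\kappa(\theta_{n,c_n})\ge k$ for all large $n$.

*Proof.* The continuous maps $c\mapsto\Phi_k(\theta_{n,c})$ converge uniformly to a map with a non-degenerate zero at $c=0$. On each sufficiently small ball about the origin, their Brouwer degree is eventually $\pm1$. ∎

**Corollary 10.** If $1\le k\le\kappa(\theta)<\infty$, there are trigonometric polynomials $f_n\in\mathcal H$ of class exactly $k$ with $\mathcal If_n\to\theta$ in $L^1$. If $\theta=\mathcal If$ with $f\in\mathcal H$, we can also arrange $f_n\to f$ in $\mathcal H$.

*Proof.* Primitives of mean-zero trigonometric polynomials approximate uniformly every smooth function with compact support in $(0,2)$. They are therefore dense in $L^1$. Start from any approximating sequence, using Fourier partial sums when $\theta=\mathcal If$. For $k\ge2$, Lemma 9 corrects it to a sequence of class at least $k$.

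Suppose a member has class larger than $k$. Its class is finite, so Lemma 8 applies with $k+1$ in place of $k$. By the inverse function theorem, an arbitrarily small perturbation by a trigonometric polynomial achieves $\Phi_k=0$ and $\Phi_{k+1}\ne0$. ∎

By Lemma 8, the real-analytic map $f\mapsto\Phi_k(\mathcal If)$ is a submersion at every point of its zero set $\mathcal H_{\ge k}$. With Corollary 10, this proves Theorem 2 except for non-emptiness, which is proved in Section 5.3.

## 5. Energy thresholds

### 5.1 Step phases

Let $R(\vartheta)=e^{-i\vartheta\sigma_3}$ and $W(\phi)=e^{-i\phi\sigma_1}$. For $\vartheta\in\mathbb R^N$ put
$$P_\vartheta(\phi)=R(\vartheta_N)W(\phi)\cdots R(\vartheta_1)W(\phi).$$
In an eigenbasis of $\sigma_1$, the matrix $W$ is diagonal and $R(\vartheta_j)$ has diagonal entries $\cos\vartheta_j$. Conjugation by $\sigma_3$ shows that the trace is even in $\phi$. Hence
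$$\tfrac12\operatorname{tr}P_\vartheta(\phi)=\Big(\prod_j\cos\vartheta_j\Big)\cos N\phi+\sum_{0\le l<N,\ l\equiv N\ (2)}\beta_l\cos l\phi,\qquad\beta_l\in\mathbb R.\tag{8}$$

Suppose $N=2n$ and $\sum\vartheta_j\in2\pi\mathbb Z$. The *step phase* of $\vartheta$ is the function $\theta$ equal to $\vartheta_1+\dots+\vartheta_{j-1}$ on $[(j-1)/n,j/n)$. Multiplying the propagators over these intervals gives
$$M_\theta(\epsilon)=P_\vartheta(\epsilon/n).$$

We use the following result from quantum signal processing, which originates in [LYC]. It follows from [GSLW, Theorems 3 and 5] by cyclicity of the trace.

> **(QSP)** If $p$ is a real polynomial of degree at most $N$, with the parity of $N$, and $|p|\le1$ on $[-1,1]$, then $p(\cos\phi)=\frac12\operatorname{tr}P_\vartheta(\phi)$ for some $\vartheta\in\mathbb R^N$.

### 5.2 Two polynomial lemmas

Let $k\ge3$ and $n=k+2r$ with $r\ge1$. Consider real polynomials $p(x)=x^k\tilde p(x^2)$ with $\deg\tilde p=r$, and write $\operatorname{lc}p$ for the leading coefficient. Say that $p$ *oscillates* if there are points $0<\xi_0<\dots<\xi_r\le1$ at which $p$ has alternating signs and $|p|\ge1$.

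**Lemma 11.** Suppose $p$ oscillates. Let $\Gamma(u)$ be a real polynomial of degree at most $n$, divisible by $u^{k-1}$, with $0\le\Gamma\le1$ on $[0,1]$. Then the coefficient of $u^n$ in $\Gamma$ is at most $(\operatorname{lc}p)^2$.

*Proof.* The polynomial $\Delta(u)=u\tilde p(u)^2-u^{1-k}\Gamma(u)$ has degree at most $2r+1$. It is non-negative at each $\xi_i^2$. It is non-positive at $0$, and at a zero of $\tilde p$ between each two consecutive $\xi_i^2$.

This gives $2r+2$ nodes $u_i$ with weakly alternating signs, and $\Delta\ge0$ at the largest. So the divided difference
$$\sum_i\frac{\Delta(u_i)}{\prod_{j\ne i}(u_i-u_j)}$$
is non-negative. It equals the coefficient of $u^{2r+1}$ in $\Delta$. ∎

**Lemma 12.** There are polynomials $p^\sharp$ and $p^\flat$ of the above form such that $p^\sharp$ oscillates and $|p^\flat|\le1$ on $[-1,1]$. For fixed $k$ and $n\to\infty$,
$$|\operatorname{lc}p^\sharp|=2^{n-1}\Big(1-\frac{k(k-1)}{2n}+O(n^{-2})\Big),\qquad|\operatorname{lc}p^\flat|=2^{n-1}\Big(1-\frac{k(k+1)}{2n}+O(n^{-2})\Big).$$
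The coefficient of $x^k$ in $p^\flat$ is asymptotic to $(k+1)n^k/(2k+1)!!$.

*Proof.* Let $\mathsf T_n$ be the Chebyshev polynomial. Its derivative $y=\mathsf T_n^{(\nu)}$ satisfies $(1-x^2)y''-(2\nu+1)xy'+(n^2-\nu^2)y=0$. Hence $w_\nu(\phi)=\sin^\nu\!\phi\;\mathsf T_n^{(\nu)}(\cos\phi)$ satisfies
$$w_\nu''+\Big(n^2-\frac{\nu(\nu-1)}{\sin^2\phi}\Big)w_\nu=0,$$
and Lemma 6 applies on $[0,\pi/2]$ for $\nu=k,k+1$. Define
$$p^\sharp(\sin\phi)=\frac{w_k(\phi)}{|\mathsf T_n^{(k)}(0)|},\qquad p^\flat(\sin\phi)=\frac{w_{k+1}'(\phi)}{|\mathsf T_n^{(k+2)}(0)|}.$$
Note that $\mathsf T_n^{(k)}$ is even and that
$$w'_{k+1}=\sin^k\!\phi\,\big[(k+1)\cos\phi\;\mathsf T_n^{(k+1)}(\cos\phi)-\sin^2\!\phi\;\mathsf T_n^{(k+2)}(\cos\phi)\big].$$
The bracket is an even polynomial in $\cos\phi$ of degree $2r$, with leading coefficient $n\operatorname{lc}\mathsf T_n^{(k+1)}$. So both polynomials have the required form, and both have modulus one at $x=1$.

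The function $w_k$ vanishes at $0$ and has $r$ simple zeros in $(0,\pi/2)$. It thus has $r+1$ critical points with values of alternating sign, the last at $\pi/2$. By Lemma 6(1) and (2), $p^\sharp$ oscillates. Since $w_{k+1}(\pi/2)=0$, Lemma 6(3) gives $|p^\flat|\le1$.

The asymptotic formulas follow from
$$\operatorname{lc}\mathsf T_n^{(\nu)}=2^{n-1}\prod_{j=0}^{\nu-1}(n-j),\qquad\mathsf T_n^{(\nu)}(1)=\prod_{j=0}^{\nu-1}\frac{n^2-j^2}{2j+1},$$
and from $|\mathsf T_n^{(\nu)}(0)|=n^\nu(1+O(n^{-2}))$ for $\nu\equiv n\pmod2$. The last estimate comes from the recursion $\mathsf T_n^{(\nu+2)}(0)=-(n^2-\nu^2)\mathsf T_n^{(\nu)}(0)$. ∎

### 5.3 Proof of Theorem 3

Let $k\ge3$ and $n>k$ be odd, and put $\lambda_n=2n\log(2^{n-1}\tau_{n,k})$.

A minimizer for $\tau_{n,k}$ can be taken odd. Let $p_n^*$ be this minimizer divided by $\tau_{n,k}$. The functions $x^k,x^{k+2},\dots,x^{n-2}$ form a Haar system on $(0,1]$, so $p_n^*$ oscillates by Chebyshev's alternation theorem.

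The definition of $\tau_{n,k}$, and Lemma 11 with $p=p^\sharp$ and $\Gamma(x^2)=p_n^*(x)^2$, give
$$|\operatorname{lc}p^\flat|\le\tau_{n,k}^{-1}\le|\operatorname{lc}p^\sharp|.$$
By Lemma 12,
$$k(k-1)+O(1/n)\le\lambda_n\le k(k+1)+O(1/n).\tag{9}$$

**Step 1: $\Lambda_k\le\liminf\lambda_n$.** By (QSP), choose $\alpha\in\mathbb R^n$ with $\frac12\operatorname{tr}P_\alpha(\phi)=\pm p_n^*(\cos\phi)$. Changing an angle by $\pi$ changes only the sign, so we may assume $|\alpha_j|\le\pi/2$. By (8), $\prod\cos\alpha_j=(2^{n-1}\tau_{n,k})^{-1}$. The inequality $\cos x\le e^{-x^2/2}$ on $[-\pi/2,\pi/2]$ gives
$$n\sum_{j=1}^n\alpha_j^2\le\lambda_n .$$

Extend $\alpha$ with period $n$, and set $\vartheta_j=(-1)^j\alpha_j$ for $1\le j\le2n$. Since $n$ is odd, $\vartheta_{j+n}=-\vartheta_j$. From $W(\phi-\pi/2)=i\sigma_1W(\phi)$ and $\sigma_1R(x)\sigma_1=R(-x)$ we obtain
$$P_\vartheta(\phi)=-P_\alpha(\phi-\pi/2)^2,\qquad\tfrac12\operatorname{tr}P_\vartheta(\phi)=1-2p_n^*(\sin\phi)^2 .$$
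So the step phase $\theta_n$ of $\vartheta$ has $G(\epsilon)=p_n^*(\sin(\epsilon/n))^2$. This vanishes to order at least $2k$ at zero.

Let $f_n=n\vartheta_j$ on $[(j-1)/n,j/n)$, extended periodically. Then $f_n(t+1)=-f_n(t)$ and $\langle f_n^2\rangle\le\lambda_n$. By (9), a subsequence converges weakly to some $f\in\mathcal H$ with $f(t+1)=-f(t)$ and $\langle f^2\rangle\le\liminf\lambda_n$.

Along this subsequence $\mathcal If_n\to\mathcal If$ uniformly, and $\theta_n-\mathcal If_n=O(n^{-1/2})$. Hence $M_{\theta_n}\to M_f$ locally uniformly, and $\kappa(f)\ge k$. In particular $\mathcal H_{\ge k}$ is non-empty for every odd $k$, hence for every $k$. This completes Theorem 2.

**Step 2: $\limsup\lambda_n\le\Lambda_{k-1}$.** Let $f\in\mathcal H_{\ge k-1}$. Apply Lemma 9, with $k-1$ in place of $k$, to
$$\theta_{n,c}(t)=\mathcal I\Big(f+\sum c_ih_i\Big)\big(\lfloor nt\rfloor/n\big).$$
We get $f_n\to f$ in $\mathcal H$ such that the step phase of the angles $\vartheta_j=\int_{(j-1)/n}^{j/n}f_n$, $1\le j\le2n$, has class at least $k-1$.

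By (8), we can write
$$\tfrac12-\tfrac14\operatorname{tr}P_\vartheta(\phi)=\Gamma(\sin^2\phi).$$
The polynomial $\Gamma$ satisfies the hypotheses of Lemma 11. As $n$ is odd, its coefficient of $u^n$ is $4^{n-1}\prod\cos\vartheta_j$. Comparing with $p_n^*$ gives
$$4^{n-1}\prod_j\cos\vartheta_j\le\tau_{n,k}^{-2}.$$
By Cauchy–Schwarz, $\sum\vartheta_j^2\le\frac2n\langle f_n^2\rangle$. In particular $\max|\vartheta_j|\to0$. Therefore
$$\lambda_n\le-n\sum_j\log\cos\vartheta_j=(1+o(1))\frac n2\sum_j\vartheta_j^2\le(1+o(1))\langle f_n^2\rangle\longrightarrow\langle f^2\rangle .$$

Since $\Lambda_{k-1}\le\Lambda_k$, the two steps show that $\lambda_n$ converges to $\Lambda_{k-1}=\Lambda_k$, and that the field of Step 1 is a minimizer. The bounds on $\Lambda_k$ follow from (9). They give $\kappa(f)(\kappa(f)-1)\le\mathcal E(f)$ for every $f$, and hence $\kappa(f)\le1+\mathcal E(f)^{1/2}$. The constant is optimal because $\Lambda_k/k^2\to1$. ∎

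## 6. Sharpness in Theorem 1

**The constants $b_k$.** Suppose (2) holds for all trigonometric polynomials of class $k$, with a constant $b$ in place of $b_k$. We claim that
$$b\le1/a(\theta)\quad\text{for every phase }\theta\text{ of class }k+1.\tag{10}$$

By Corollary 10, choose trigonometric polynomials $f_n$ of class $k$ with $\mathcal If_n\to\theta$. Then $a_n=a(f_n)\to0$. Write the corresponding functions $G$ as $\epsilon^{2k}\gamma_n(\epsilon^2)$. We have $\gamma_n(0)=a_n^2$, and $\gamma_n$ converges locally uniformly to a function $a(\theta)^2u+O(u^2)$.

By Hurwitz's theorem, $\gamma_n$ has a simple zero $u_n\to0$. Expanding at zero gives $u_n=-(1+o(1))a_n^2/a(\theta)^2$. So $1-D^2=4G(1-G)$ has a simple zero at $\sqrt{u_n}$. By (6),
$$K(f_n)\le(1+o(1))\,a_n/a(\theta),$$
which proves (10).

For $k=1$, take $\theta=\pi t/2$. Then $I_1=0$ and $|I_2|=2/\pi$. So $a(\theta)=1/\pi$ and $b\le\pi$.

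For $k\ge2$, take $p^\flat$ from Lemma 12 with $k+1$ in place of $k$. The function $1-2p^\flat(\sin\phi)^2$ is an even polynomial of degree $2n$ in $\cos\phi$, bounded by one in modulus. By (QSP) it equals $\frac12\operatorname{tr}P_\vartheta(\phi)$ for some $\vartheta\in\mathbb R^{2n}$. Setting $\phi=0$ shows that $\sum\vartheta_j\in2\pi\mathbb Z$.

The step phase $\theta$ of $\vartheta$ has $G=p^\flat(\sin(\epsilon/n))^2$. Its class is $k+1$, and $a(\theta)\to(k+2)/(2k+3)!!$ as $n\to\infty$. So (10) gives
$$b\le\frac{2k+3}{k+2}\,b_k<2b_k .$$

**The constant $\omega/2$.** Let $f=\delta\cos\pi t$ with $\delta\to0$, $\delta\ne0$. Then $\kappa(f)=1$, $a(f)\to1$, and $D\to\cos2\epsilon$ locally uniformly. So $1+D$ has exactly two zeros near $\pi/2$, counted with multiplicity, and both tend to $\pi/2$.

If they coincided, the double zero would be real, and $M=-I$ there. However, (5) gives
$$e^{2i\epsilon\sigma_1}M=I-i\delta\int_0^2\cos(\pi t)\,e^{2i\epsilon t\sigma_1}\sigma_3\,dt+O(\delta^2),$$
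and the integral equals $\sigma_3$ at $\epsilon=\pi/2$. So $M$ does not commute with $\sigma_1$ when $\delta$ is small and $\epsilon$ is near $\pi/2$. The two zeros are therefore simple. By (6) and the lower bound of Section 3, $K(f)\to\pi/2$. This completes the proof of Theorem 1. ∎

## 7. Monochromatic fields: proof of Theorem 4

A time translation of $f$ conjugates $M_f$, so it does not change $D=\frac12\operatorname{tr}M_f$. The statements about $K(f)$ therefore follow from Sections 3 and 6. For the rest, take $\varphi=0$ and rescale to $\omega=1$, $T=2\pi$. Since $\langle q^2\rangle=J_0(x_0)$, the class is 1 unless $J_0(x_0)=0$.

**The solution of (3).** Put $\alpha=xv'/2$ and $E=4\alpha^2+x^2\sinh^2v$. Equation (3) gives
$$\alpha'=-\tfrac x2\sinh v\cosh v,\qquad E'=2x\sinh^2v\ge0 .$$
Thus $E\le4\epsilon^2$ for $x\le x_0$. The solution exists on $(0,x_0]$, and
$$|v(x)|\le2|\epsilon|\log(x_0/x),\qquad\int_0^{x_0}x\sinh^2v\,dx<\infty.\tag{11}$$
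Since $|\alpha'|\le\frac x2(1+\sinh^2v)$ is integrable, $\alpha$ has a limit $\Omega_*$ at zero. Then $x^2\sinh^2v=E-4\alpha^2$ also has a limit, which must be zero by (11).

**An isomonodromic deformation.** We use a real form of the Lax pair for the third Painlevé equation [FN, ILT]:
$$H=\alpha\sigma_1+\tfrac x2\big(\sinh v\,\sin t\;\sigma_2+\cosh v\,\cos t\;\sigma_3\big),$$
$$L=\tfrac12\big(-\sinh v\,\cos t\;\sigma_2+\cosh v\,\sin t\;\sigma_3\big).$$
These satisfy $\partial_xH-\partial_tL=i[H,L]$, since both sides equal
$$-\tfrac x2\sinh v\cosh v\;\sigma_1+\alpha\cosh v\,\sin t\;\sigma_2+\alpha\sinh v\,\cos t\;\sigma_3 .$$

Let $\mathcal U(t,x)$ be the propagator in $t$ of $H(t,x)$. The identity above shows that $i\partial_x\mathcal U-L\mathcal U$ solves the same equation in $t$ as $\mathcal U$. Hence
$$i\partial_x\mathcal U=L(t,x)\,\mathcal U-\mathcal U\,L(0,x).$$
As $L$ is periodic in $t$, the trace of $\mathcal U(2\pi,x)$ is independent of $x$.

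At $x=x_0$, $H$ is the original Hamiltonian. As $x\to0$, it tends to $\Omega_*\sigma_1$ uniformly in $t$. Therefore
$$D(\epsilon)=\cos2\pi\Omega_* ,\tag{12}$$
which is the statement about eigenvalues.

**The cubic coefficient.** Let $\mathcal N(v)=\sinh v\cosh v-v=\frac23v^3+O(v^5)$. By (3) and Bessel's equation,
$$\big[x(v'J_0-vJ_0')\big]'=-xJ_0\,\mathcal N(v).$$
Integrating over $(0,x_0)$ and using (11) gives the exact identity
$$\Omega_*=\epsilon J_0(x_0)+\frac12\int_0^{x_0}xJ_0(x)\,\mathcal N(v(x))\,dx .$$

Now let $J_0(x_0)=0$, so that $J_1(x_0)\ne0$. By differentiable dependence on initial data,
$$\frac{v(x)}\epsilon\longrightarrow-\frac{2J_0(x)}{x_0J_1(x_0)}\qquad(\epsilon\to0)$$
for each $x\in(0,x_0]$. We have $|\mathcal N(v)|\le\frac23|v|^3e^{2|v|}$. For $0<|\epsilon|\le\frac14$, (11) therefore bounds $x|\mathcal N(v)|/|\epsilon|^3$ by the integrable function $\frac{16}3x_0\log^3(x_0/x)$. Dominated convergence yields
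$$\lim_{\epsilon\to0}\frac{\Omega_*}{\epsilon^3}=-\frac{8}{3\,(x_0J_1(x_0))^3}\int_0^{x_0}xJ_0(x)^4\,dx\ \ne\ 0 .$$
For a field of class $k$ we have $1-D\sim\frac12T^2a(f)^2\epsilon^{2k}$. Comparison with (12) gives $\kappa(f)=3$ and the stated value of $a(f)$. ∎
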